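# Critical end points of the pion condensate in the 3-flavor NJL model with unequal constituent masses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically how the splitting of the $u$ and $d$ constituent masses shapes the 3-dimensional phase diagram of the mean-field 3-flavor Nambu-Jona-Lasinio model. In the chiral limit we obtain an exact criterion for the stability of the pion superfluid against this splitting, at any temperature $T>0$, baryon and isospin chemical potentials $\mu_B$ and $\mu_I$, and anomaly strength. Under stated nondegeneracy and sign conditions, critical end points approach the edges of the instability surface as the quark mass $m$ vanishes, with $\mu_I\propto m^{1/4}$ on one edge. Where the criterion fails at $\mu_I=0$, pion condensation is excluded from a whole neighborhood. For two flavors this includes the chiral tricritical point whenever the $a_0$ mass is finite and nonzero. For a weak anomaly we solve the phase diagram near the chiral transition at $m>0$, with all positive-mass condensed solutions and the line of critical end points in closed form.

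## I. INTRODUCTION

Charged pions condense in QCD when $\mu_I$ exceeds the pion mass [1]. Lattice simulations have mapped this transition at $\mu_B=0$ [2], and expansions to small $\mu_B$ are under way [3]. At larger $\mu_B$ one uses effective models such as the Nambu-Jona-Lasinio (NJL) model [4–6]. Closed forms are now available on its isospin axis [7]. Away from that axis the constituent masses $M_u$ and $M_d$ differ, by an amount that depends on the axial anomaly [8], and the gap equations are usually solved numerically.

Liu, Xu, and Peng [9] did so for one parameter set of the 3-flavor model. They found two nonzero solutions for the pion condensate and a line of critical end points (CEPs), where the condensation changes from second to first order. They also found that setting $M_u=M_d$ distorts the diagram for $\mu_B$ between 500 and 900 MeV.

The closest analytic studies treat the two extremes of the anomaly. In a random matrix model without anomaly, Klein, Toublan, and Verbaarschot [10] found that the chiral condensate can displace the pion condensate through a first-order transition. The anomaly was added to that model in Ref. [11]. Abuki [12] derived the quartic Ginzburg-Landau potential with the $a_0$ field and recognized that the splitting can drive a first-order transition. He located the change of order numerically, at one temperature and zero anomaly. At the other extreme, $M_u=M_d$, Refs. [12,13] found that a pion condensate invades the vicinity of the chiral tricritical point at arbitrarily small $\mu_I$ when $m\to0$.

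Here we treat a general anomaly strength. We derive the condition under which the splitting destabilizes the pion superfluid, and from it the location and mass dependence of the CEPs. We show that the homogeneous phase structure of Refs. [12,13] near the tricritical point requires an infinitely heavy $a_0$. We also minimize the quartic potential globally, including the anomaly term. Section II sets up the model, Sec. III gives the results, and Sec. IV concludes. The proofs are in the Appendices.

## II. THEORETICAL FRAMEWORK

### A. The Lagrangian

We use the model of Ref. [9],

$$
\begin{aligned}
\mathcal L={}&\bar\psi(i\gamma^\mu\partial_\mu+\hat\mu\gamma_0-\hat m)\psi+\frac{G_S}{2}\sum_{a=0}^8\left[(\bar\psi\lambda^a\psi)^2+(\bar\psi i\gamma_5\lambda^a\psi)^2\right]\\
&-K\left[\det\bar\psi(1+\gamma_5)\psi+\det\bar\psi(1-\gamma_5)\psi\right]\\
&+G_{IS}\sum_{a=1}^3\left[(\bar\psi\lambda^a\psi)^2+(\bar\psi i\gamma_5\lambda^a\psi)^2\right]\\
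&-G_{IV}\sum_{a=1}^3\left[(\bar\psi\gamma^\mu\lambda^a\psi)^2+(\bar\psi i\gamma_5\gamma^\mu\lambda^a\psi)^2\right],
\end{aligned}\tag{1}
$$

with $N_c=3$, $m_u=m_d=m\ge0$, $m_s>0$, $\mu_s=0$, and $\mu_{u,d}=\mu\pm\mu_I/2$, where $\mu=\mu_B/3$. We keep the same homogeneous mean fields: the chiral condensates $\sigma_{u,d,s}$, the pion condensate $\pi$, and the density difference $\rho_u-\rho_d$. All momentum integrals are cut off at $\Lambda$.

We take $T>0$, $\mu,\mu_I,K,G_{IV}\ge0$, and $G_S-2|G_{IS}|>K\Lambda^3/\pi^2$. The last condition keeps the effective couplings below positive, and it holds in Ref. [9].

### B. The thermodynamic potential in the mean-field approximation

Define

$$
g_\sigma=G_S-K\sigma_s,\qquad g=g_\sigma+2G_{IS},\qquad g_a=g+2K\sigma_s,\qquad \epsilon=\frac1{g_a}-\frac1g .\tag{2}
$$

The parameter $\epsilon$ measures the anomaly, and the approximation $M_u=M_d$ corresponds to $\epsilon=\infty$. We write $M_{u,d}=M\pm\delta$ and denote the gap parameter by $\Delta$. The effective isospin chemical potential is $\tilde\mu_I=2\nu=\mu_I-4G_{IV}(\rho_u-\rho_d)$. We also use

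$$
R=M^2+\Delta^2,\qquad S=R+\delta^2,\qquad Y=\nu M .
$$

As shown in Appendix A, the thermodynamic potential is

$$
\Omega=\frac{(M-m)^2}{2g_\sigma}+\frac{\Delta^2}{2g}+\frac{\delta^2}{2g_a}+F(\sigma_s)-\frac{(\mu_I/2-\nu)^2}{4G_{IV}}-\langle\ln D\rangle ,\tag{3}
$$

up to a field-independent constant. Here $F$ is the strange quark contribution and

$$
\langle\cdots\rangle=6T\sum_n\int\frac{d^3p}{(2\pi)^3}(\cdots).
$$

For $G_{IV}=0$ the vector term is absent and $\nu=\mu_I/2$. With $w=(2n+1)\pi T-i\mu$, the quark determinant is

$$
\begin{aligned}
D&=D_0-4Z,\\
D_0&=(w^2+E_+^2)(w^2+E_-^2),\qquad E_\pm^2=(p\pm\nu)^2+S,\\
Z&=\delta^2(S+\nu^2-\delta^2)+Y^2-2iw\,\delta\,Y .
\end{aligned}\tag{4}
$$

The factor $D_0$ is the determinant of a pure pion condensate with gap $\sqrt S$, and $Z$ is independent of $p$. This decomposition removes the need for the four quasiparticle energies.

### C. Gap equations

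The gap equations make $\Omega$ stationary in $M,\delta,\Delta,\sigma_s,\nu$. The equilibrium state is the solution with the lowest $\Omega$. For any quark mass, every solution with $\Delta\neq0$ satisfies

$$
\frac{mM}{g_\sigma}+\Big(\frac1g-\frac1{g_\sigma}\Big)M^2+\epsilon\delta^2
=8\Big\langle\frac1D\Big\rangle\left[(M^2-\delta^2)(\nu^2-\delta^2)-\delta^2\Delta^2\right].\tag{5}
$$

The left side is positive when $m,M_u,M_d>0$ and $\sigma_s,G_{IS}\le0$. Wherever $\langle1/D\rangle>0$, such a condensate therefore requires $|M_u-M_d|<|\tilde\mu_I|$.

## III. RESULTS AND DISCUSSIONS

From now on we set $G_{IS}=0$, so that $m=0$ is a true chiral limit. Reference [9] uses $G_{IS}=-0.002\,G_S$. The coupling $G_{IV}$ remains arbitrary.

### A. Pion condensate in the chiral limit

At $m=0$ the pion superfluid is the solution with $M=\delta=0$ and $S=\Delta_0^2$, where $\partial\Omega/\partial S=0$. Let $f$ be the Fermi function, and put

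$$
a(E)=1-f(E-\mu)-f(E+\mu),\qquad n(E)=f(E-\mu)-f(E+\mu).
$$

On this solution define

$$
\begin{aligned}
B&=\Big\langle\frac1{D_0}\Big\rangle=\frac{3}{8\pi^2\nu}\int_0^\Lambda p\,dp\left[\frac{a(E_-)}{E_-}-\frac{a(E_+)}{E_+}\right],\\
N&=\Big\langle\frac{-2iw}{D_0}\Big\rangle=\frac{3}{4\pi^2\nu}\int_0^\Lambda p\,dp\,\left[n(E_-)-n(E_+)\right],
\end{aligned}\tag{6}
$$

with limits understood at $\nu=0$, and

$$
\Gamma=\epsilon+8B(\Delta_0^2+\nu^2),\qquad C=4B-\frac{8N^2}{\Gamma}.\tag{7}
$$

By Eq. (4), the part of $\Omega$ quadratic in $\delta$ and $Y$ is

$$
\frac\Gamma2\delta^2+4N\delta Y+4BY^2=\frac\Gamma2(\delta+kY)^2+CY^2,\qquad k=\frac{4N}{\Gamma}.\tag{8}
$$

These two fields do not mix with the others, because $\Omega$ is even under $(M,\delta)\to-(M,\delta)$. Hence, for any $T$, $\mu_B$, and $\mu_I>0$, the superfluid has a positive Hessian in $M$ and $\delta$ exactly when $\Gamma>0$ and

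$$
\boxed{\,B\left[\epsilon+8B(\Delta_0^2+\nu^2)\right]>2N^2 .\,}\tag{9}
$$

For equal masses this reduces to $B>0$. The mixing $N$ vanishes at $\mu_B=0$, so the additional instability occurs only in baryon-rich matter.

The surface $C=0$ has edges at $\mu_I=0$ and at $\Delta_0=0$. To describe their neighborhoods, we call a point of the $m=0$ diagram *regular* if three conditions hold.

1. Its equilibrium state has $\delta=0$ and $R=\Delta_0^2$, with either $\mu_I=\nu=0$ or $\Delta_0=0$. The state is unique, apart from the direction of $(M,\Delta)$ when $\mu_I=0$.
2. $\Gamma>0$ and $\partial^2\Omega/\partial\sigma_s^2>0$.
3. The set $R=\Delta_0^2$ is a strict local minimum of the potential $W(M,\Delta)$ obtained by eliminating $\delta,\sigma_s,\nu$.

These conditions describe the ordinary chirally broken phase at $\mu_I=0$, its second-order boundary including a tricritical point, and the continuous onset of the superfluid at $\mu_I>0$. Below, $o(1)$ denotes a quantity that vanishes as $(T,\mu_B,\mu_I,m)$ approaches the regular point.

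### B. Pion condensate in baryon-rich matter at small $\mu_I$

The first result, proved in Appendix B, is the following.

*If $C<0$ at a regular point with $\mu_I=0$, then the equilibrium state has $\Delta=0$ in a whole neighborhood of that point in $(T,\mu_B,\mu_I,m)$. The only exception is the plane $m=\mu_I=0$, where the direction of the condensate is arbitrary.*

No relation between $\mu_I$ and $m$ is required. In particular, a small $\mu_I$ does not produce a pion condensate there even for massless quarks.

If instead $C>0$ and $\Delta_0>0$, condensation sets in at $\tilde\mu_I^2\simeq2m/(gC\Delta_0)$. This is the usual in-medium relation [14], with $C\Delta_0^2$ proportional to the difference of the axial and vector isospin susceptibilities. The coefficient $c_2$ of Ref. [10] is the analog of $C$ at zero anomaly.

At the chiral tricritical point $\partial^2W/\partial R^2$ vanishes, which gives $B=K^2/(8g^4F'')$. The point therefore has $C<0$ if

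$$
16g^4F''N^2>K^2\epsilon .\tag{10}
$$

In the 2-flavor model $\sigma_s$ is frozen and $B=0$ at this point. Since $N>0$ there for $\mu>0$, we have $C=-8N^2/\epsilon<0$ for every $0<\epsilon<\infty$.

Thus the homogeneous pion condensate that adjoins the tricritical point in Ref. [13] is absent for any finite, nonzero $a_0$ mass. So is the condensate that hides the chiral critical point at $\mu_I\propto m^{1/5}$ in Ref. [12], once $m$ is small enough. In those works the coefficient that favors the pion direction is of order $\mu_I^4$ near the tricritical point. The $a_0$ field adds an opposing coefficient of order $\mu_I^2$.

### C. Critical end points at small quark mass

Consider a regular point with $C=0$, on either edge or at their common corner. Let $z=1+k^2(S+\nu^2)+2ikw$ and

$$
Q=-4Bk^4+8\Big\langle\frac{z^2}{D_0^2}\Big\rangle-\frac12\,b^TH^{-1}b .\tag{11}
$$

Here $H$ is the Hessian of $\Omega$ in $(S,\sigma_s,\nu)$ at $Y=\delta=0$. The vector $b$ is the gradient of $\epsilon k^2/2+4\langle z/D_0\rangle$ in the same variables at fixed $k$. The variable $\nu$ is omitted if $G_{IV}=0$ or $\mu_I=0$.

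Assume that $Q<0$ and $\partial^2W/\partial R^2>0$. If $\Delta_0=0$, assume also that the quartic part of $W(M,\Delta)$ is positive definite. Let $M_*$ be the value of $M$ at which the optimal $\Delta$ at fixed $M$ reaches zero. On a second-order boundary, $M_*$ is the mean constituent mass. Appendix B proves the second result.

*Near such a point, for $m>0$, the boundary of the pion superfluid is of second order where $g|Q|\tilde\mu_I^4M_*^3/(2m)<1-o(1)$. It is of first order where this ratio exceeds $1+o(1)$. If $C$ and $\Delta_0^2$, continued to negative values, are local coordinates of the $T$–$\mu_B$ plane, both orders occur for every small $m$. The CEPs obey*

$$
\boxed{\;\tilde\mu_I^4M^3=\frac{2m}{g|Q|}\,[1+o(1)],\qquad C=\frac32|Q|\,\tilde\mu_I^2M^2\,[1+o(1)].\;}\tag{12}
$$

Near the edge $\mu_I=0$ we have $M\to\Delta_0$, so the CEPs have $\mu_I\propto m^{1/4}$ and $C\propto m^{1/2}$. Near the edge $\Delta_0=0$, where $\mu_I$ need not be small, they have $M\propto m^{1/3}$ and lie at a distance of order $m^{2/3}$ from the edge. That edge is a bicritical line of the kind familiar from spin-flop transitions [15]. With $M_u=M_d$ neither edge exists as long as $B>0$.

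Appendix D evaluates these expressions by hand for the values of $G_S$, $K$, $m_s$, and $\Lambda$ in Ref. [9]. The two edges meet at

$$
\mu_B\approx0.61\ \text{GeV},\qquad T\approx0.16\ \text{GeV},\tag{13}
$$

and $Q<0$ there. The chiral tricritical point lies at $\mu_B\approx0.92$ GeV and satisfies Eq. (10). The interval between these points is close to the window of 500–900 MeV found in Ref. [9], although the comparison neglects corrections in $m$.

### D. 3-dimensional phase diagram for a weak anomaly

For a weak anomaly no regularity or sign assumption is needed. Let $G_S\Lambda^2>\pi^2/3$, and define $T_c$ by $I(T_c)=1/(2G_S)$, where

$$
I(T)=\frac3{\pi^2}\int_0^\Lambda p\tanh\frac p{2T}\,dp .
$$

Consider the limit $\xi\to0$ with $\mu_B,\mu_I\propto\xi$, $\;K,\,T-T_c\propto\xi^2$, and $m\propto\xi^3$. The equilibrium values of $M$, $\Delta$, and $d=-\delta=(M_d-M_u)/2$ are then $O(\xi)$, and $\Omega=\text{const}+BV+O(\xi^6)$ with

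$$
V=(R+d^2-r)^2+4d^2(R+\nu^2+e)+4\nu^2M^2-8\kappa\nu Md-8hM .\tag{14}
$$

The parameters are

$$
\begin{gathered}
\kappa=\frac{N_1\mu}{2B},\qquad e=\frac{\epsilon}{8B},\qquad h=\frac{m}{8gB},\\
r=\frac{I(T)-1/(2g)-N_1(\mu^2+\nu^2)}{2B}+2\nu^2 .
\end{gathered}\tag{15}
$$

Here $B>0$ and $N_1=\partial N/\partial\mu>0$ are taken at $T_c$ and $S=\mu=\nu=0$, while $g$, $\epsilon$, and $\nu$ are taken at $S=0$. Increasing $r$ means cooling. Equation (14) has the form of the potential in Ref. [12].

Let $\kappa,\nu,h>0$ and $e\ge0$. As proved in Appendix C, all condensed solutions with $M_u,M_d>0$ lie on the single branch

$$
\begin{aligned}
M(d)&=\frac{h+\kappa\nu d}{\nu^2},\\
r(d)&=4d^2+\frac{\kappa h}{\nu d}+\kappa^2-\nu^2-e,\\
\Delta^2(d)&=r(d)-3d^2-M(d)^2 ,
\end{aligned}\tag{16}
$$

with $0<d<d_c$, where $d_c$ is the first zero of $\Delta^2(d)$. Define

$$
d_t=\Big(\frac{\kappa h}{8\nu}\Big)^{1/3},\qquad X=\kappa^2+9d_t^2-\nu^2-e-M(d_t)^2 .\tag{17}
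$$

*For each $(\kappa,\nu,h,e)$ there is exactly one phase transition as $r$ increases.*

- *If $X<0$, there is at most one solution on the branch at each $r$. The transition is of second order and occurs at $r=r(d_c)$.*
- *If $X>0$, there are two solutions exactly when $r(d_t)<r<r(d_c)$. The one with larger $\Delta$ is a local minimum and the other is unstable. The transition is of first order and lies strictly inside this interval.*
- *The line of CEPs is*

$$
\boxed{\;\kappa^2+9d_t^2=\nu^2+e+\frac{(h+\kappa\nu d_t)^2}{\nu^4},\qquad r=12d_t^2+\kappa^2-\nu^2-e .\;}\tag{18}
$$

For small $\xi$ the full model has the same transitions wherever $X\ne0$, and a CEP near each simple zero of $X$. The corrections to the scaled coordinates are $O(\xi^2)$.

The region with two solutions is Phase III of Ref. [9], where its two borders are drawn as phase transitions. In the present regime both borders are spinodals, as for Sarma's superconductor [16], and the equilibrium transition lies between them. If $M_u=M_d$ is imposed, the only condensed solution is $\Delta^2=r-h^2/\nu^4$. The second solution, the first-order surface, and the CEP line of this regime are therefore entirely due to the splitting.

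The solution also gives a sharp threshold in $\mu_B$. We have

$$
M(d_t)=\frac{8d_t^3}{\kappa\nu}+\frac{\kappa d_t}{\nu}\ge\frac{4\sqrt2\,d_t^2}{\nu}.\tag{19}
$$

It follows that $\nu^2+M(d_t)^2\ge8\sqrt2\,d_t^2>9d_t^2$, so $X<\kappa^2-e$. A CEP or a first-order transition thus requires

$$
\mu_B>\frac{3}{N_1}\sqrt{\frac{B\epsilon}{2}}\;\propto\sqrt K .\tag{20}
$$

Conversely, $X\to\kappa^2-\nu^2-e$ as $h\to0$. Every $\mu_B$ above the threshold therefore has a first-order transition for suitably small $\mu_I$ and $m$.

As a check, the point found numerically in Eq. (22) of Ref. [12] corresponds to $e=0$, $h=1/2$, $\nu=1.01$, and $\kappa=0.67$. The two sides of the first relation in Eq. (18) are then $1.53$ and $1.54$.

## IV. CONCLUSION

We have given an analytic account of the effect of $M_u\ne M_d$ observed in Ref. [9]. Equation (9) decides when the splitting destabilizes the chiral-limit superfluid. Equation (12) gives the resulting CEPs at small quark mass for a general anomaly strength. Equations (16)–(18) solve the 3-dimensional diagram near $T_c$ for a weak anomaly, where the first-order surface extends down to a baryon chemical potential proportional to $\sqrt K$.

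These results concern the homogeneous mean fields of Ref. [9]. The CEP formulas are asymptotic, and we have not bounded their corrections at the physical quark mass. They do not exclude further CEPs elsewhere in the diagram. Natural extensions are to include the Polyakov loop, an axial-vector mean field, and inhomogeneous condensates.

## APPENDIX A: THERMODYNAMIC POTENTIAL

Put $\sigma=\sigma_u+\sigma_d$, $\sigma_3=\sigma_u-\sigma_d$, and $J=(\sigma^2+\pi^2-\sigma_3^2)/2$. The mean-field relations of Ref. [9] read

$$
M=m-g_\sigma\sigma,\qquad\delta=-g_a\sigma_3,\qquad\Delta=g\pi,\qquad M_s=m_s-2G_S\sigma_s+KJ ,
$$

and the condensation energy is

$$
\tfrac12(g_\sigma\sigma^2+g\pi^2+g_a\sigma_3^2)+G_S\sigma_s^2-K\sigma_sJ-G_{IV}(\rho_u-\rho_d)^2 .
$$

Let $\Omega_s(M_s)$ be the free strange quark potential, which is strictly concave and satisfies $\Omega_s'=\sigma_s$. Eliminating $J$ in favor of $M_s$ gives Eq. (3), with

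$$
F(\sigma_s)=\max_{M_s}\left[\Omega_s(M_s)-(M_s-m_s)\sigma_s\right]-G_S\sigma_s^2 .
$$

Stationarity of Eq. (3) in $\sigma_s$ returns the relation for $M_s$.

The light quark determinant in Appendix B of Ref. [9] is a quartic polynomial in $p_0+\mu=iw$. In our variables it is

$$
D=w^4+2(p^2+S+\nu^2)w^2+8iw\nu M\delta+(p^2+S-\nu^2)^2+4\nu^2\Delta^2-4\delta^2R .
$$

Subtracting $D_0=(w^2+p^2+S+\nu^2)^2-4p^2\nu^2$ gives Eq. (4). The quasiparticle energies are real, so $D\neq0$ for $T>0$. Hence $\Omega$ is analytic, also for slightly negative $\Delta^2$.

Equation (6) follows from partial fractions and the sums

$$
T\sum_n\frac1{w^2+E^2}=\frac{a(E)}{2E},\qquad T\sum_n\frac{-2iw}{w^2+E^2}=n(E).
$$

To prove Eq. (5), vary $M\to e^sM$ and $\delta\to e^{-s}\delta$ at fixed $S$, which is allowed when $\Delta\ne0$. Then $D_0$ is constant and

$$
\frac{dZ}{ds}=2\left[(M^2-\delta^2)(\nu^2-\delta^2)-\delta^2\Delta^2\right].
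$$

The derivative of the first three terms of Eq. (3) is minus the left side of Eq. (5). Setting $d\Omega/ds=0$ gives the result.

## APPENDIX B: REDUCED POTENTIAL AND ORDER OF THE TRANSITION

### 1. Reduction

At a regular point the Hessian of $\Omega$ is positive definite in $(\delta,\sigma_s)$. If $G_{IV}>0$, its $\nu\nu$ entry is negative, because the free pressure is convex in $\nu$. The implicit function theorem therefore eliminates these fields.

The quark mass enters $\Omega$ only through $-j/g$, with $j=mM-m^2/2$. By the symmetry $(M,\delta)\to-(M,\delta)$ at fixed $j$, the reduced potential is an analytic function $W(R,t,j)$, where $t=M^2\le R$. Since $W_j=-1/g<0$, we may take $M\ge0$.

For nearby parameters, the equilibrium state minimizes this $W$. Indeed, condition 3 supplies a nearby local minimum, whose $\Omega$ tends to the equilibrium value at the regular point. The cutoff bounds all condensates. Every limit of lowest solutions is thus an equilibrium state of the regular point, so by condition 1 the lowest solutions lie where the reduction holds.

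### 2. Absence of the condensate

Let $\mu_I=0$ at the regular point. At fixed $\nu$, eliminating $\delta$ and $\sigma_s$ gives an analytic function of $R,\nu^2,Y^2,j$. By Eq. (8), its derivative in $Y^2$ is $C+o(1)$. Eliminating $\nu$ does not change first derivatives, so

$$
\frac{\partial W}{\partial M}\Big|_R=2\nu^2M\,[C+o(1)]-\frac mg .\tag{B1}
$$

The equation for $\nu$ is solved by $\nu=0$ only if $\mu_I=0$. For $C<0$, Eq. (B1) is therefore negative at all $M>0$, unless $m=\mu_I=0$. At each $R$ the minimum is then at $M=\sqrt R$, that is, at $\Delta=0$. For $C>0$, the threshold follows from the zero of Eq. (B1) at $M=\sqrt R$.

At $R=\nu=0$ one has $\Omega_{RR}=2B$, $\Omega_{R\sigma_s}=K/(2g^2)$, and $\Omega_{\sigma_s\sigma_s}=F''$. Thus $W_{RR}=2B-K^2/(4g^4F'')$, which leads to Eq. (10).

### 3. The quartic coefficient

Let $C=0$ and $m=0$. With $\delta=-kY$ we have $Z=zY^2-k^4Y^4$. Expanding $-\ln(D_0-4Z)$ gives

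$$
\Omega=\Omega|_{Y=0}+\left[\frac{\epsilon k^2}2+4\Big\langle\frac z{D_0}\Big\rangle\right]Y^2+\left[-4Bk^4+8\Big\langle\frac{z^2}{D_0^2}\Big\rangle\right]Y^4+O(Y^6).
$$

The remaining fields shift by $-H^{-1}b\,Y^2$. The $O(Y^3)$ correction to $\delta$ contributes only at order $Y^6$. The total coefficient of $Y^4$ is therefore $Q$.

### 4. Order of the transition

Let $m>0$. Let $R(t)$ solve $W_R=0$, and let $U(t)$ be the corresponding value of $W$. The minimum of $W$ over $R\ge t$ is the continuously differentiable function

$$
v(t)=\begin{cases}U(t),&R(t)>t\quad(\Delta\ne0),\\ W(t,t,j),&R(t)\le t\quad(\Delta=0).\end{cases}
$$

Both $W_R$ and $W_t$ are $o(1)$, so $v$ decreases unless $m/M=o(1)$. We may therefore restrict to $M\gg m$.

In this range $t-R(t)$ is increasing and $W(t,t,j)$ is strictly convex in $t$. For $\nu\to0$ both facts follow from $W_{RR}>0$, since $W_{Rt}$ and $W_{tt}$ are $O(\nu^2)$. On the edge $\Delta_0=0$ with $\nu\neq0$, write the quartic part of $W$ as $u_1t^2+2u_3t\Delta^2+u_2\Delta^4$. The two facts then require $u_3>0$ and $u_1>0$. These follow from positive definiteness together with $u_1-u_3^2/u_2=Q\nu^4<0$. In both cases the mass adds the positive term $m/(4gM^3)$ to the second derivative, and other corrections of order $m/M$.

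The condensed configurations are thus those with $t<t_*=M_*^2$. At a point of the phase boundary we claim that, for $t\le t_*$,

$$
U''(t)=-2|Q|\nu^4\,[1+o(1)]+\frac{m}{4gM^3}\,[1+o(1)].\tag{B2}
$$

If $\nu$ stays away from zero, this follows from analyticity in $(t,j)$, because $t\to0$. If $\nu\to0$ and $G_{IV}=0$, it follows from analyticity in $(Y^2,j)$.

It remains to treat $\nu\to0$ with $G_{IV}>0$. At fixed $\nu$ write $U'=\nu^2c-m/(2gM)$, where $c=o(1)$ is analytic in $(\nu^2,Y^2,j)$. Eliminating $\nu$ adds to $U''$ a term of order

$$
(\partial_\nu U')^2=O\!\left(\nu^2(|c|+\nu^2+m/M)^2\right).
$$

On the phase boundary, $U'(t_*)\le0$ and $U'$ vanishes at some $t\le t_*$. Since $c$ varies by $O(\nu^2+m)$ over this range, these conditions give

$$
\frac{m}{\nu^2M_*}=o(1),\qquad c=O\Big(\nu^2+m+\frac{m}{\nu^2M_*}\Big).
$$

The added term is therefore $o(\nu^4+m/M^3)$, which proves Eq. (B2).

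If $8g|Q|\nu^4M_*^3/m<1-o(1)$, then $v$ is strictly convex. Its minimizer is unique, so $\Delta$ vanishes continuously. If the ratio exceeds $1+o(1)$, then $v$ is strictly concave on an interval ending at $t_*$. No minimizer lies inside that interval, so $\Delta$ must jump. This proves the first relation in Eq. (12).

When $m$ and $\nu^4M_*^3$ are comparable and $C=O(\nu^2t_*)$, the same expansions give

$$
U'(t)=\nu^2\left[C-2|Q|\nu^2t+o(\nu^2t_*)\right]-\frac{m}{2gM}.
$$

Setting $U'(t_*)=0$ at a CEP gives the second relation in Eq. (12).

Finally, vary $C$ at fixed $\Delta_0^2$ and $\mu_I$. For large negative $C/(\nu^2t_*)$ we have $U'<0$ up to $t_*$, and the state is normal. For large positive values we have $U'(t_*)>0$, and the state is condensed. A phase boundary lies between them. The choice of $\Delta_0^2$ and $\mu_I$ fixes $\nu^4M_*^3/m$ at any desired positive limit, so both orders occur.

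## APPENDIX C: SOLUTION FOR A WEAK ANOMALY

### 1. The scaling limit

At $\xi=0$ the strange quark decouples. Its lowest solution has $M_s>0$ and is unique and nondegenerate, because $(M_s-m_s)^2/(4G_S)+\Omega_s$ is strictly convex in $M_s^2$ there.

Since $\Omega$ is concave in $\nu$, any solution has $\Omega\ge\Omega|_{\nu=0}$. At $\nu=0$ the light quark potential is a sum of two one-flavor potentials, with squared masses $(\sqrt R\pm\delta)^2$. Each is strictly convex in its squared mass, because $\tanh(E/2T)/E$ decreases. Each has zero slope at the origin when $T=T_c$. Hence $S=0$ is the unique equilibrium state, and the argument of Appendix B 1 applies with only $\sigma_s$ and $\nu$ eliminated.

Near the origin, the reduced potential exceeds its value at $S=0$ by at least $BS^2/2-O(\xi^2)S-O(\xi^3)\sqrt S$. Its minimizers therefore have $S=O(\xi^2)$. Equation (4) then gives

$$
-\langle\ln D\rangle=\text{const}-S\,\langle\partial_S\ln D_0\rangle_{S=0}+BS^2+4B\left[\delta^2(R+\nu^2)+Y^2\right]+4N_1\mu\,\delta Y+O(\xi^6).
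$$

At $S=0$ we have $D_0=A_+A_-$ and $\partial_SD_0=A_++A_-+4\nu^2$, where $A_\pm=(w\pm i\nu)^2+p^2$. Therefore

$$
\langle\partial_S\ln D_0\rangle_{S=0}=I(T)-N_1(\mu^2+\nu^2)+4B\nu^2+O(\xi^4).
$$

The field-dependent shifts of $\nu$ and $\sigma_s$ are $O(\xi^3)$ and $O(\xi^4)$, and they enter quadratically. This proves Eqs. (14) and (15).

### 2. The solutions

Replacing $(M,d)$ by $(|M|,|d|)$ does not raise $V$, and exchanging them lowers it if $d>M$. So we may take $M\ge d\ge0$.

At $\Delta=0$, put $x=M_u^2$ and $y=M_d^2$. Up to linear terms,

$$
V=\tfrac12(x^2+y^2)-2e\sqrt{xy}-4h(\sqrt x+\sqrt y).
$$

This function is strictly convex. It has a unique stationary point, a nondegenerate interior minimum, which we call the normal state and label $n$.

For $\Delta\ne0$ the gap equations are

$$
R=r-3d^2,\qquad\nu^2M=h+\kappa\nu d,\qquad d(R-d^2+\nu^2+e)=\kappa\nu M .\tag{C1}
$$

They give Eq. (16) and the limiting form of Eq. (5),

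$$
(M^2-d^2)(\nu^2-d^2)-d^2\Delta^2=hM+ed^2 .\tag{C2}
$$

Suppose $M>|d|$ and $\Delta^2\ge0$. The last equation in (C1) gives $d>0$ and $\kappa M>\nu d$. Hence

$$
(\Delta^2)'(d)=2d-\frac{\kappa h}{\nu d^2}-\frac{2\kappa M}{\nu}<0 .
$$

Equation (C2) forbids $M=d$ while $\Delta^2\ge0$, so both suppositions persist as $d$ decreases. They hold as $d\to0$, and they require $d<\nu$. The solutions therefore form exactly one interval $0<d<d_c$.

The function $r(d)$ is strictly convex with its minimum at $d_t$, and $X=\Delta^2(d_t)$. If $X\ge0$, then $M(d_t)>d_t$. Otherwise Eq. (C2) would give $d_t>\nu$, and Eq. (19) would give $M(d_t)>d_t$ after all. Thus $X$ has the sign of $d_c-d_t$. This gives the stated number of solutions.

### 3. The ground state

At fixed $d$, $V$ is strictly convex in $(R,M)$. Its unconstrained minimum $\bar V(d)$ is fixed by the first two equations in (C1), and

$$
\bar V'(d)=8d\,[r-r(d)] .\tag{C3}
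$$

A condensed solution is therefore a local minimum exactly when $d<d_t$. We label this solution $1$. It exists for $r>r_0=r(\min\{d_c,d_t\})$. For $r\le r_0$ the ground state is normal. For $r>r_0$ it is decided by the sign of $\Phi(r)=V_n-V_1$.

We show that $\Phi'>0$ wherever $\Phi\le0$. At such a point the normal state is a ground state. For $0\le d\le d_1$ the unique minimum at fixed $d$ has $\Delta^2=r-3d^2-M(d)^2>0$, so $d_n>d_1$.

Put $\tau=(S-r)/2$. Stationarity in $M$ and $d$ gives, for both states,

$$
M(\tau+d^2+\nu^2)=h+\kappa\nu d,\qquad d(3\tau+r-d^2+\nu^2+e)=\kappa\nu M .
$$

Both states are therefore zeros of

$$
G(\tau,d)=(\tau+d^2+\nu^2)(3\tau+r-d^2+\nu^2+e)-\kappa\nu\Big(\kappa\nu+\frac hd\Big).
$$

For $0<d\le d_n$ we have

$$
\partial_dG(\tau_n,d)=2d\,(S_n-2d^2+e)+\frac{\kappa\nu h}{d^2}>0 ,
$$

because $S_n\ge2d_n^2$. Hence $G(\tau_n,d_1)<0=G(\tau_1,d_1)$. Both factors in the first term of $G$ are positive at $(\tau_1,d_1)$, so $G(\tau,d_1)$ increases for $\tau\ge\tau_1$. It follows that $\tau_n<\tau_1$. Since $\partial V/\partial r=-4\tau$, we obtain $\Phi'=4(\tau_1-\tau_n)>0$.

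If $X\le0$, the two states merge at $r_0$, so $\Phi\to0$ there. The property just proved forces $\Phi>0$ for all $r>r_0$, and the transition is continuous.

If $X>0$, the condensed solution at $r(d_t)$ is an inflection point of $\bar V$, so $\Phi<0$ there. At $r(d_c)$, Eq. (C3) gives $V_n=\bar V(d_c)>\bar V(d_1)$. Thus $\Phi$ has exactly one zero, strictly between these values, and $\Delta$ jumps there.

### 4. Persistence at small $\xi$

In scaled variables, the full potential differs from $V$ by $O(\xi^2)$, together with its derivatives. Away from $r(d_c)$, the ground states are nondegenerate minima and their crossing is transverse. They persist by the implicit function theorem.

Near the end of the branch, Eqs. (C1) have full rank and $\Delta^2$ is a regular coordinate. The curve $r(\Delta^2)$ therefore persists with its derivatives. Its slope at $\Delta=0$ has the sign of $-X$, and its curvature is positive when $X=0$. A continuous transition thus persists for $X<0$, and a simple zero of $X$ continues to a CEP.

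## APPENDIX D: EVALUATION FOR THE COUPLINGS OF REF. [9]

This Appendix is a rounded hand evaluation and is not used in the proofs. It assumes that the continuous chiral transition is not preempted by a distant solution.

In units $\Lambda=750\ \text{MeV}=1$, the inputs are $G_S=3.6$, $K=8.9$, and $m_s=0.116$. On the chiral line at $m=\mu_I=0$, the strange condensate solves $F'=0$, and

$$
\frac1g=\frac6{\pi^2}\int_0^1p\,a(p)\,dp,\qquad
B=\frac3{4\pi^2}\Big[\int_0^1\frac{a(p)}p\,dp-a(1)\Big],\qquad
N=\frac3{2\pi^2}\Big[\int_0^1n(p)\,dp-n(1)\Big].
$$

The corner is fixed by $B\epsilon=2N^2$, and the tricritical point by $B=K^2/(8g^4F'')$.

| Point | $T$ | $\mu$ | $\sigma_s$ | $g$ | $\epsilon$ | $B$ | $N$ |
|---|---|---|---|---|---|---|---|
| Corner | 0.209 | 0.270 | −0.058 | 4.11 | 0.081 | 0.032 | 0.036 |
| Tricritical point | 0.114 | 0.407 | −0.062 | 4.15 | 0.087 | 0.004 | 0.061 |

At the corner $K^2/(8g^4F'')\approx0.005<B$, so $H$ is positive definite. To obtain $Q<0$ it suffices that $\langle z^2/D_0^2\rangle<0$. Here $k\approx1.78$, and negative Matsubara frequencies give the complex conjugates of positive ones.

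For $n\ge1$, the phase of $z^2/(p^2+w^2)^4$ lies between $145^\circ$ and $245^\circ$ at every $p$. For $n=0$,

$$
\int_0^1\frac{p^2\,dp}{(p^2+w^2)^4}=\frac{\pi}{32w^5}-\int_1^\infty\frac{p^2\,dp}{(p^2+w^2)^4}.
$$

The first term has modulus $0.55$ and phase $112^\circ$. The second has modulus below $1/5$, because $\mathrm{Re}\,w^2>0$. Since $\arg z^2\approx100^\circ$, the total phase lies between $190^\circ$ and $235^\circ$. Every frequency therefore contributes a negative real part, and $Q<0$.

## REFERENCES

[1] D. T. Son and M. A. Stephanov, Phys. Rev. Lett. **86**, 592 (2001).

[2] B. B. Brandt, G. Endrődi, and S. Schmalzbauer, Phys. Rev. D **97**, 054514 (2018).

[3] B. B. Brandt *et al.*, arXiv:2411.12918.

[4] A. Barducci, R. Casalbuoni, G. Pettini, and L. Ravagli, Phys. Rev. D **69**, 096004 (2004).

[5] L. He, M. Jin, and P. Zhuang, Phys. Rev. D **71**, 116001 (2005); **74**, 036005 (2006).

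[6] A. Bandyopadhyay, C. A. Islam, K. Redlich, and C. Sasaki, arXiv:2604.21633.

[7] T. G. Khunjua, arXiv:2611.28323.

[8] M. Frank, M. Buballa, and M. Oertel, Phys. Lett. B **562**, 221 (2003).

[9] L.-M. Liu, J. Xu, and G.-X. Peng, arXiv:2108.09477.

[10] B. Klein, D. Toublan, and J. J. M. Verbaarschot, Phys. Rev. D **68**, 014009 (2003).

[11] H. Fujii and T. Sano, arXiv:1009.5977.

[12] H. Abuki, arXiv:1304.1904.

[13] Y. Iwata, H. Abuki, and K. Suzuki, arXiv:1206.2870.

[14] D. T. Son and M. A. Stephanov, arXiv:hep-ph/0204226.

[15] M. E. Fisher and D. R. Nelson, Phys. Rev. Lett. **32**, 1350 (1974).

[16] G. Sarma, J. Phys. Chem. Solids **24**, 1029 (1963).
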